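# A one-lemma proof of Pisier's embedding theorem for left tensorial norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Pisier, reproved by Casazza and Nielsen, says that every left tensorial crossnorm on $\ell_\infty\otimes X$ is induced by an isometric embedding of $X$ into a Banach lattice. We derive it from a single Hahn–Banach extension, without a finite-dimensional reduction, ultraproducts or duality of tensor norms. We also show that $\ell_\infty$ can be replaced by a Banach space $Y$ exactly when $Y^*$ is an $L_1$-space.

## 1. Introduction

Scalars are real, as in [CN]. Let $X$ and $Y$ be Banach spaces. A norm $\alpha$ on $Y\otimes X$ is a *left tensorial crossnorm* if
$$\alpha(h\otimes x)=\|h\|\,\|x\|,\qquad \alpha\big((T\otimes I)u\big)\le\|T\|\,\alpha(u)$$
for all $h\in Y$, $x\in X$, $T\in B(Y)$ and $u\in Y\otimes X$. For a Banach lattice $L$, the order bounded norm on $Y\otimes L$ is
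$$\Big\|\sum_j h_j\otimes f_j\Big\|_m=\inf\Big\{\|z\|:\ z\in L,\ \Big|\sum_j a(h_j)f_j\Big|\le z\ \text{ for all }a\in B_{Y^*}\Big\}.$$
The symbols $\otimes_\alpha$ and $\otimes_m$ denote completed tensor products, and $(e_j)$ are the unit vectors of $\ell_\infty$.

The following is the main result of [CN] (Theorem 1.7 together with Corollary 1.8).

**Theorem 1.** *Let $X$ be a Banach space and $\alpha$ a left tensorial crossnorm on $\ell_\infty\otimes X$. There are a Banach lattice $L$ and a linear isometric embedding $J:X\to L$ such that*
$$\Big\|\bigvee_{j=1}^k|Jx_j|\Big\|=\alpha\Big(\sum_{j=1}^k e_j\otimes x_j\Big)\qquad(k\in\mathbb N,\ x_1,\dots,x_k\in X)\tag{1}$$
*and, more generally,*
$$\|(I\otimes J)u\|_m=\alpha(u)\qquad(u\in\ell_\infty\otimes X).\tag{2}$$
*Thus $I\otimes J$ extends to an isometry of $\ell_\infty\otimes_\alpha X$ onto $\ell_\infty\otimes_m J(X)$.*

### Previous proofs

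The theorem is due to Pisier. His version, for $c_0\otimes X$, appears in [MN, Théorème 2.1]. The proofs I know follow two routes.

**Majorants.** Casazza and Nielsen first take $X$ finite-dimensional. They attach a function $p_u$ to each tensor $u$ and put $\|f\|=\inf\{\alpha(u):|f|\le p_u\}$. They prove that $p_u\le p_v$ implies $\alpha(u)\le\alpha(v)$. For the triangle inequality, they construct a tensor representing $p_u+p_v$ and estimate its norm. They then pass to general $X$ by an ultraproduct, and from (1) to (2) by the local structure of $\ell_\infty$.

Dales, Laustsen, Oikhberg and Troitsky [DLOT] adapt Pisier's proof and extend the result to certain $p$-multinorms. They also use a majorant norm, working directly with functions on the dual ball.

**Duality.** The shortest published proof I know is the case $p=\infty$ of an argument of Oikhberg [O], who credits the resulting embedding in that case to McClaran [McC]. It has three parts.

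1. Trace duality computes the multibounded norm of a map into $\ell_1^n$ with its projective multinorm [O, Lemma 3.3].
2. Norming functionals on the spaces $\ell_\infty^n\otimes_\alpha X$ give an embedding into an $\ell_\infty$-sum of spaces $\ell_1^n$ [O, Theorem 3.7].
3. The projective multinorm of $\ell_1$ is identified with its lattice multinorm [O, proof of Theorem 3.11].

This yields (1). A further passage from $\ell_\infty^n$ to $\ell_\infty$ is needed for (2).

I have not consulted [MN] or [McC] directly, and my description of the method of [DLOT] is from memory. The detailed comparison in Section 3 is therefore with [CN] and [O].

### What is new

We follow the majorant route, but majorize by *finite sums* $\sum p_{v_i}$, at cost $\sum\alpha(v_i)$. The triangle inequality then holds by definition. It remains to show that $p_u$ cannot be majorized at a cost below $\alpha(u)$. One extension argument proves this for all $u\in\ell_\infty\otimes X$ at once.

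The functions $p_u$ and the use of the extension property of $\ell_\infty$ are already in [CN]. Taking the largest lattice seminorm subject to constraints is familiar from free Banach lattices [dPW]. The decomposition in our lemma is a standard form of the Hahn–Banach theorem. The contribution is the observation that this one decomposition suffices for the whole theorem.

As a by-product, Theorem 2 determines all the spaces that can replace $\ell_\infty$. I have not seen that statement elsewhere. It is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

As usual, identify $u=\sum_j h_j\otimes x_j$ with the finite-rank operator
$$u:X^*\to\ell_\infty,\qquad u\xi=\sum_j\xi(x_j)h_j.$$
Then $(T\otimes I)u$ is the composition $Tu$. Define functions on $X^*$ by
$$p_u(\xi)=\|u\xi\|,\qquad \hat x(\xi)=\xi(x)\quad(x\in X).$$

**Lemma.** *If $u,v_1,\dots,v_n\in\ell_\infty\otimes X$ and $p_u\le\sum_i p_{v_i}$, then $\alpha(u)\le\sum_i\alpha(v_i)$.*

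*Proof.* Let $G$ be the $\ell_1$-sum of $n$ copies of $\ell_\infty$. The hypothesis says that
$$S(v_1\xi,\dots,v_n\xi)=u\xi\qquad(\xi\in X^*)$$
is a well-defined linear contraction from a subspace of $G$ into $\ell_\infty$. By Hahn–Banach in each coordinate, extend $S$ to a contraction $T:G\to\ell_\infty$. Let $T_i$ be the restriction of $T$ to the $i$-th summand. Then $u=\sum_iT_iv_i$ and $\|T_i\|\le1$, so
$$\alpha(u)\le\sum_i\alpha(T_iv_i)\le\sum_i\alpha(v_i).\qquad\square$$

**The lattice.** For $f:X^*\to\mathbb R$ put
$$\rho(f)=\inf\Big\{\sum_{i=1}^n\alpha(v_i):\ n\in\mathbb N,\ v_i\in\ell_\infty\otimes X,\ |f|\le\sum_{i=1}^np_{v_i}\Big\},$$
with $\inf\emptyset=\infty$. Scaling and concatenating majorants shows that $\rho$ is a seminorm on $V=\{f:\rho(f)<\infty\}$. Also, $|f|\le|g|$ implies $\rho(f)\le\rho(g)$. Thus $V$ is a vector lattice under the pointwise order, and $\rho$ is a lattice seminorm.

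Let $L$ be the Banach lattice obtained by factoring out the null ideal of $\rho$ and completing. The canonical map $f\mapsto[f]$ is a lattice homomorphism with $\|[f]\|=\rho(f)$. The Lemma gives $\rho(p_u)\ge\alpha(u)$, and the reverse inequality holds by definition. Hence
$$\|[p_u]\|=\alpha(u)\qquad(u\in\ell_\infty\otimes X).\tag{3}$$

**The embedding.** Put $Jx=[\hat x]$. For $u=\sum_{j=1}^ke_j\otimes x_j$ we have $p_u=\max_j|\hat x_j|$, so (3) is exactly (1). The case $k=1$ gives $\|Jx\|=\alpha(e_1\otimes x)=\|x\|$.

For general $u=\sum_{j=1}^kh_j\otimes x_j$, identity (3) is exactly (2), because
$$\|(I\otimes J)u\|_m=\|[p_u]\|.\tag{4}$$
This is the usual functional calculus formula for the $m$-norm. For completeness we check it from the definition.

For $a\in B_{\ell_\infty^*}$ put $x_a=\sum_ja(h_j)x_j$. Since $\hat x_a(\xi)=a(u\xi)$, we have $p_u=\sup_a|\hat x_a|$ pointwise. So $[p_u]$ is an upper bound for all the $|Jx_a|$.

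Let $z\in L$ be any other upper bound, and let $\varepsilon>0$. The vectors $(a(h_j))_{j\le k}$ form a bounded subset of $\ell_\infty^k$. Choose a finite set $A\subset B_{\ell_\infty^*}$ whose vectors form an $\varepsilon$-net of this subset. Then
$$p_u\le\max_{a\in A}|\hat x_a|+\varepsilon\sum_j|\hat x_j|,\qquad\text{hence}\qquad 0\le[p_u]\le z+\varepsilon\sum_j|Jx_j|.$$
Letting $\varepsilon\to0$ gives $\|[p_u]\|\le\|z\|$, which proves (4).

Finally, $I\otimes J$ maps $\ell_\infty\otimes X$ isometrically onto $\ell_\infty\otimes J(X)$, so it extends to a surjective isometry of the completions. $\blacksquare$

## 3. Comparison with the earlier proofs

The proof uses two outside facts: the Hahn–Banach theorem, and the fact that the separated completion of a seminormed vector lattice is a Banach lattice. Left tensoriality is used once, in the last line of the Lemma.

Compared with [CN], it removes:

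- the finite-dimensional construction, with its bases and norm estimates;
- the construction of a tensor representing $p_u+p_v$;
- the ultraproduct and its compatibility with $\otimes_m$;
- the transfer of $\alpha$ from $\ell_\infty^n$ to $\ell_\infty$.

The second of these steps is not concealed in the Lemma. Our proof of (2) works unchanged with a fixed $\ell_\infty^n$ in place of $\ell_\infty$. There $p_u+p_v$ need not have the form $p_w$, as the case $n=1$ shows.

Compared with [O], it removes projective and nuclear norms, trace duality, the dual of $\alpha$, and the identification of two multinorms on $\ell_1$. For $p=\infty$ one can shorten Oikhberg's argument by replacing trace duality with a choice of maximizing indices and signs. It still computes norms of finite tuples and must be followed by the passage to $\ell_\infty$. Here (1) and (2) are both instances of (3), and the only approximation occurs in checking the standard formula (4). Oikhberg's route does give a concrete target lattice, which Theorem 1 does not require.

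## 4. Which spaces can replace $\ell_\infty$?

The proof of (2) used only one property of $\ell_\infty$: the operator $S$, whose domain is finite-dimensional, extends to a contraction.

In particular, the same proof gives Pisier's version for $c_0$. If $S$ takes values in $c_0$, its coordinate functionals tend to zero in norm. So do their norm-preserving extensions, and therefore $T$ also takes values in $c_0$. The preliminary extension of $\alpha$ from $c_0\otimes X$ to $\ell_\infty\otimes X$ in [CN, Proposition 1.3] is thus unnecessary.

For general $Y$ we use a classical result of Grothendieck [G] and Lindenstrauss [Li, Theorem 6.1]. It says that the following are equivalent:

- $Y^*$ is isometric to a space $L_1(\mu)$;
- $Y^{**}$ is $1$-injective;
- for all Banach spaces $F\subset G$ and all $\varepsilon>0$, every compact operator $S:F\to Y$ has a compact extension $T:G\to Y$ with $\|T\|\le(1+\varepsilon)\|S\|$.

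**Theorem 2.** *For a Banach space $Y\ne\{0\}$ the following are equivalent.*

*(a) $Y^*$ is isometric to a space $L_1(\mu)$.*

*(b) For every Banach space $X$ and every left tensorial crossnorm $\alpha$ on $Y\otimes X$, there is a linear isometric embedding $J$ of $X$ into a Banach lattice such that $\|(I\otimes J)u\|_m=\alpha(u)$ for all $u\in Y\otimes X$.*

*Proof.* (a)⇒(b). Repeat the proof of the Lemma with $Y$ in place of $\ell_\infty$. The operator $S$ has finite rank, so it has an extension of norm at most $1+\varepsilon$. This gives $\alpha(u)\le(1+\varepsilon)\sum_i\alpha(v_i)$ for every $\varepsilon>0$, so the Lemma holds for $Y$. The construction of $L$ and $J$ and the proofs of (3) and (4) are unchanged, with any unit vector of $Y$ in place of $e_1$.

(b)⇒(a). Apply (b) to $X=Y^*$ and the projective norm $\pi$ on $Y\otimes Y^*$. Let $i:Y\to Z=\ell_\infty(B_{Y^*})$ be the canonical isometry, and regard $Y$ as a subspace of $Z$.

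Suppose that $u\in Y\otimes Y^*$ is written as $\sum_jz_j\otimes x_j$ in $Z\otimes Y^*$. Each $a\in B_{Y^*}$ extends to some $\tilde a\in B_{Z^*}$, and so
$$|(a\otimes J)u|=\Big|\sum_j\tilde a(z_j)Jx_j\Big|\le\sum_j\|z_j\|\,|Jx_j|.$$
Consequently
$$|\operatorname{tr}u|\le\pi(u)=\|(I\otimes J)u\|_m\le\sum_j\|z_j\|\,\|x_j\|.$$

By Hahn–Banach, the trace extends to a functional of norm at most one on $Z\otimes_\pi Y^*$. This functional corresponds to a contraction $R:Z\to Y^{**}$ with $Ri=\kappa_Y$, where $\kappa$ denotes the canonical embedding into the bidual. Then $(\kappa_{Y^*})^*R^{**}$ is a contractive left inverse of $i^{**}$, since
$$(\kappa_{Y^*})^*R^{**}i^{**}=\big((\kappa_Y)^*\kappa_{Y^*}\big)^*=I_{Y^{**}}.$$
The space $Z^{**}$ is $1$-injective because $Z^*$ is an $L_1$-space. Hence $Y^{**}$ is $1$-injective, and (a) follows. $\blacksquare$

## References

[CN] P. G. Casazza and N. J. Nielsen, *Embeddings of Banach spaces into Banach lattices and the Gordon–Lewis property*, Positivity 5 (2001); arXiv:math/9812160.

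[DLOT] H. G. Dales, N. J. Laustsen, T. Oikhberg and V. G. Troitsky, *Multi-norms and Banach lattices*, Dissertationes Math. 524 (2017).

[dPW] B. de Pagter and A. W. Wickstead, *Free and projective Banach lattices*, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015); arXiv:1204.4282.

[G] A. Grothendieck, *Une caractérisation vectorielle-métrique des espaces $L^1$*, Canad. J. Math. 7 (1955), 552–561.

[Li] J. Lindenstrauss, *Extension of compact operators*, Mem. Amer. Math. Soc. 48 (1964).

[McC] L. B. McClaran, Ph.D. thesis, Texas A&M University, 1994.

[MN] J. L. Marcolino Nhani, *La structure des sous-espaces de treillis*, Dissertationes Math. 397 (2001).

[O] T. Oikhberg, *Injectivity and projectivity in $p$-multinormed spaces*, Positivity 22 (2018); arXiv:1707.07640.

Theorem numbers in [CN] and [O] refer to the arXiv versions.
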